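\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\starsum}{\sideset{}{^*}\sum}

\title{An elementary proof that exponential sums over primes are unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bazin's theorem that, for every $\alpha$, the sums
$\sum \Lambda(m)\e(\alpha m)$ over intervals of length $y\le x^{1/3-\eps}$ in $[1,x]$
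have mean square $\gg y\log x$. The original proof evaluates the exponential sum at
rational points by a theorem of Bombieri--Vinogradov type. We only compare its values
at different points. As a result we need no Dirichlet characters, no Siegel--Walfisz
theorem and no prime number theorem.
\end{abstract}

\section{Introduction}
\subsection{Main results}

Write $\e(\beta):=\e^{2\pi\ii\beta}$ and
$$\pi(x;\alpha):=\sum_{p\le x}\e(\alpha p),\qquad
\psi(x;\alpha):=\sum_{n\le x}\Lambda(n)\e(\alpha n).$$
Is there an $\alpha$ for which $\pi(x;\alpha)$ stays bounded as $x\to\infty$? Bazin
\cite{bazin} settled this problem of Aymone and Ramar\'e by showing that there is none.
The aim of this note is to give a simpler proof of the main theorem of that paper, in
its full range.

\begin{theorem}[{Bazin \cite[Theorem 2]{bazin}}]\label{main}
Let $\eps>0$, $x\ge2$ and $1\le y\le x^{1/3-\eps}$. For every $\alpha\in\R$,
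$$\frac1x\sum_{-y<n\le x}
\Bigg|\sum_{\substack{n<m\le n+y\\ 1\le m\le x}}\Lambda(m)\e(\alpha m)\Bigg|^2
\gg y\log x,$$
with an implied constant depending on $\eps$ alone.
\end{theorem}

\begin{corollary}[{Bazin \cite[Corollary 3]{bazin}}]\label{cor}
Let $\eps>0$. Uniformly for $x\ge2$ and $\alpha\in\R$, both
$\sup_{n\le x}|\psi(n;\alpha)|$ and $\sup_{n\le x}|\pi(n;\alpha)|$ are
$\gg x^{1/6-\eps}$.
\end{corollary}

The only estimates for primes that we quote are those of Chebyshev and Mertens
\cite[\S2.2]{mv}: for $x\ge2$,
\begin{equation}\label{cheb}
\sum_{n\le x}\Lambda(n)\asymp x,\qquad
\sum_{p\le x}\frac1p=\log\log x+\mathrm{const}+O\Big(\frac1{\log x}\Big).
\end{equation}
All our constants are effective.

\subsection{Earlier work}

Upper bounds for $\psi(x;\alpha)$ go back to Vinogradov \cite{vinogradov} and were
recently improved by Maynard, Pandey and Radziwi\l\l{} \cite{mpr}. Vaughan
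\cite{vaughan-l1} proved a lower bound on average over $\alpha$. To treat an individual
$\alpha$, Bazin bounds the mean square in Theorem~\ref{main} from below by the values
$\psi(x;a/q)$ at rationals near $\alpha$. These are then evaluated with the following
estimate of Liu and Zhan \cite[Theorem 3]{liuzhan}:
\begin{equation}\label{lz}
\sum_{q\le x^{1/3-\eps}}\max_{(a,q)=1}
\Big|\psi(x;a/q)-\frac{\mu(q)}{\phi(q)}x\Big|\ll_{A,\eps}\frac{x}{(\log x)^A}.
\end{equation}

Most of the depth of that proof lies in \eqref{lz}. One passes to primitive Dirichlet
characters through Gauss sums. Large conductors are handled by Vaughan's mean value
theorem \cite{vaughan}, which rests on his identity, the multiplicative large sieve and
the P\'olya--Vinogradov inequality. Small conductors require the Siegel--Walfisz theorem,
which is in turn a consequence of \eqref{lz}. Bazin's later work on products of $k$
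primes \cite{bazin-k} follows the same route and describes it in detail.

We keep Bazin's first step (Lemma~\ref{window}), as well as Vaughan's identity with its
usual division into linear and bilinear sums (Section~\ref{sec-primes}). Three other
ingredients are classical: Gallagher's proof of the large sieve \cite{gallagher},
Vinogradov's bound for bilinear forms in $\e(hj/p)$, and the use of Ramanujan sums to
find large values of an exponential sum over a sifted set. The last of these belongs to
the arithmetic large sieve (cf.\ \cite{montgomery}) and was applied to Vaughan's lower
bound in \cite{ejlt}. It is also well known that Bombieri--Vinogradov estimates become
effective, and can save a power of $x$, once small conductors are removed; see for
instance \cite{sedunova,gt}. Our contribution is to arrange the proof so that small
conductors never arise and no asymptotic formula is needed, without losing the factor
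$\log x$.

\subsection{Notation}

Implied constants may depend on $\eps$ and on nothing else. We write $T(n)$ for the inner
sum in Theorem~\ref{main}; it vanishes unless $-y<n\le x$. We may assume that
$\eps\le1/10$, and that $y$ is an integer, since replacing $y$ by $\lfloor y\rfloor$ does
not change $T$. As $|T(2-y)|=\log2$, the theorem is trivial for bounded $x$. So we also
assume that $x$ is large in terms of $\eps$.

Set
$$R:=x^{\eps/9},\qquad P:=x^{1/3}R^{-8},\qquad \PP:=\{p\text{ prime}:P<p\le PR\}.$$
From these definitions and \eqref{cheb},
\begin{equation}\label{param}
yR\le P,\qquad x^{1/4}\le PR\le PR^2\le x^{1/3},\qquad \sum_{p\in\PP}\frac1p\asymp1.
\end{equation}
A starred sum runs over reduced residues. For a finitely supported sequence $u$, we put
$\widehat u(\theta):=\sum_nu(n)\e(n\theta)$ and $\|u\|^2:=\sum_n|u(n)|^2$. Finally, let
$S(\theta):=\psi(x;\theta)$ and
$$M(p,\beta):=\min_{1\le a<p}\Big|S\Big(\beta+\frac ap\Big)\Big|,\qquad
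D(p,\beta):=\max_{1\le a,a'<p}
\Big|S\Big(\beta+\frac ap\Big)-S\Big(\beta+\frac{a'}p\Big)\Big|.$$

\subsection{Outline of the proof}

We look at $S$ only at the points
\begin{equation}\label{points}
\theta=\frac br+\frac ap,\qquad
1\le b\le r\le R,\quad (b,r)=1,\quad p\in\PP,\quad 1\le a<p.
\end{equation}
The two parts of the denominator have separate roles. Since $p$ is much larger than $y$,
changing $a$ alone brings $\theta$ within $1/(2y)$ of any given $\alpha$. We therefore
never need to know how $S$ depends on $b$. The sum over $r$ serves only to produce the
factor $\log x$. To make the first point precise we use the large sieve, whose short proof
we include.

\begin{lemma}[Large sieve]\label{ls}
Let $u$ be supported on $N$ consecutive integers, let $0<\delta\le1$, and let
$\Theta\subset\R/\Z$ be a set of points at mutual distances at least $\delta$. Then
$\sum_{\theta\in\Theta}|\widehat u(\theta)|^2\ll(N+\delta^{-1})\|u\|^2$.
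\end{lemma}

\begin{proof}[Proof (Gallagher \cite{gallagher})]
Translate the support to $[1,N]$. If $J$ is the arc of length $\delta$ centred at
$\theta$, then
$|\widehat u(\theta)|^2\le\delta^{-1}\int_J|\widehat u|^2+2\int_J|\widehat u\,\widehat u'|$.
These arcs do not overlap. Summing over $\theta$ and using Cauchy--Schwarz and Parseval
gives the bound $(\delta^{-1}+4\pi N)\|u\|^2$.
\end{proof}

The next lemma is the argument of \cite[Theorem 8]{bazin}, applied to the points
\eqref{points}.

\begin{lemma}\label{window}
For every $\alpha\in\R$,
$$\|T\|^2\gg\frac yx\sum_{r\le R}\ \starsum_{b\bmod r}\ \sum_{p\in\PP}p\,M(p,b/r)^2.$$
\end{lemma}

\begin{proof}
Substituting $n=m-h$ gives
$$\widehat T(\theta-\alpha)=S(\theta)\sum_{h=1}^y\e\big((\alpha-\theta)h\big).$$
Hence $|\widehat T(\theta-\alpha)|\ge\frac2\pi y|S(\theta)|$ on the arc of length $1/y$
centred at $\alpha$. For given $r,b,p$, this arc contains at least $p/y-2\ge p/(2y)$ of
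the points \eqref{points}, and $|S|\ge M(p,b/r)$ at each of them.

The point \eqref{points} has exact denominator $pr\le x^{1/3}$, whose only prime factor
exceeding $R$ is $p$. So these points are distinct modulo $1$ and at least $x^{-2/3}$
apart. Now apply Lemma~\ref{ls} to $T$ at the points $\theta-\alpha$, with $N\le2x$.
\end{proof}

A Ramanujan sum will show that $S$ is large on average over the points \eqref{points}.
To pass from the average to the minimum $M$, we prove that $S(b/r+a/p)$ hardly depends
on $a$.

\begin{prop}\label{flat}
For all integers $b$ and $1\le r\le R$, we have
$\displaystyle\sum_{p\in\PP}D(p,b/r)\ll xR^{-2}(\log x)^4$.
\end{prop}

Taking a difference cancels the zero frequency modulo $p$, and Lemma~\ref{ls} controls
all the others. This is why Proposition~\ref{flat} is much easier than \eqref{lz}.

\section{Comparing major arcs}

Fix $b$ and $r$ as in Proposition~\ref{flat}. For each $p\in\PP$, choose $a_p,a_p'$
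attaining the maximum in $D(p,b/r)$. For suitable complex numbers $\eta_p$ of modulus $1$
we then have
\begin{equation}\label{dual}
\sum_{p\in\PP}D(p,b/r)=\sum_{n\le x}\Lambda(n)W(n),\qquad
W(n):=\e\Big(\frac{bn}r\Big)\sum_{p\in\PP}\eta_p
\bigg(\e\Big(\frac{a_pn}p\Big)-\e\Big(\frac{a_p'n}p\Big)\bigg).
\end{equation}

\subsection{Linear and bilinear sums}

\begin{lemma}\label{sums}
For every integer $k$ and every finite interval $I$,
\begin{equation}\label{typeI}
\sum_{l\in I}W(kl)\ll x^{2/3}R^{-2}.
\end{equation}
If one of the sequences $u,v$ is supported on $[1,x^{1/2}]$ and the other on
$[1,x^{2/3}]$, then
\begin{equation}\label{typeII}
\sum_{k,l}u(k)v(l)W(kl)\ll x^{1/2}R^{-2}\|u\|\|v\|.
\end{equation}
\end{lemma}

\begin{proof}
A prime $p\mid k$ contributes nothing to \eqref{typeI}. A prime $p\nmid k$ contributes two
geometric sums whose ratios are $pr$-th roots of unity other than $1$, so each has modulus
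at most $pr$. The total is at most $2R(PR)^2=2x^{2/3}R^{-13}$.

For \eqref{typeII}, split $k$ into residue classes modulo $r$. On each class,
$\e(bkl/r)$ depends only on $l$ and can be absorbed into $v$. It is thus enough to treat
$b=0$ with $R^{-3}$ in place of $R^{-2}$. If $a\bar a\equiv1\pmod p$, then
$$\sum_{k,l}u(k)v(l)\e\Big(\frac{akl}p\Big)
=\frac1p\sum_{h,j\bmod p}\widehat u\Big(\frac hp\Big)\widehat v\Big(\frac jp\Big)
\e\Big(-\frac{\bar ahj}p\Big),$$
because on expanding the right-hand side the sum over $j$ forces $h\equiv al$. The terms
with $h\equiv0$ or $j\equiv0$ do not depend on $a$, so they cancel between $a=a_p$ and
$a=a_p'$. The matrix $\big(p^{-1/2}\e(-\bar ahj/p)\big)_{h,j\bmod p}$ is unitary. Hence
$$\bigg|\sum_{k,l}u(k)v(l)W(kl)\bigg|\le\frac2{P^{1/2}}\sum_{p\in\PP}
\bigg(\sum_{h=1}^{p-1}\Big|\widehat u\Big(\frac hp\Big)\Big|^2\bigg)^{1/2}
\bigg(\sum_{j=1}^{p-1}\Big|\widehat v\Big(\frac jp\Big)\Big|^2\bigg)^{1/2}.$$
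The fractions $h/p$ occurring here are at least $(PR)^{-2}$ apart. By Cauchy--Schwarz,
Lemma~\ref{ls} and \eqref{param}, the right-hand side is
\begin{align*}
&\ll P^{-1/2}\big(x^{1/2}+(PR)^2\big)^{1/2}\big(x^{2/3}+(PR)^2\big)^{1/2}\|u\|\|v\|\\
&\ll P^{-1/2}\cdot PR\cdot x^{1/3}\|u\|\|v\|=x^{1/2}R^{-3}\|u\|\|v\|.\qedhere
\end{align*}
\end{proof}

\subsection{Sums over primes}\label{sec-primes}

\begin{proof}[Proof of Proposition \ref{flat}]
Let $\Lambda_0,\mu_0$ be the restrictions of $\Lambda,\mu$ to $[1,x^{1/3}]$, and put
$\Lambda_1:=\Lambda-\Lambda_0$ and $\mu_1:=\mu-\mu_0$. From
$\Lambda_1=\mu*\Lambda_1*1$ and $\Lambda*1=\log$ we get Vaughan's identity
$$\Lambda=\Lambda_0*\Ind_{\{1\}}+\mu_0*\log-(\mu_0*\Lambda_0)*1+\mu_1*(\Lambda_1*1).$$
Both factors of the last term vanish on $[1,x^{1/3}]$, so we may restrict both to
$[1,x^{2/3}]$ without changing that term on $[1,x]$. Each of the four terms then has the
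form $u*v$, where $|u|,|v|\le\log x$ on $[1,x]$, $u$ is supported on $[1,x^{2/3}]$, and
$v$ is monotone on $(x^{2/3},x]$. By \eqref{dual}, it suffices to show for such $u,v$ that
\begin{equation}\label{goal}
\sum_{kl\le x}u(k)v(l)W(kl)\ll xR^{-2}(\log x)^4.
\end{equation}

If $l>x^{2/3}$, then $k\le x^{1/3}$. By partial summation in $l$ and \eqref{typeI}, these
terms contribute $O(xR^{-2}(\log x)^2)$.

The other terms lie in the two rectangles
$$k\le x^{2/3},\ \ l\le x^{1/2}\qquad\text{and}\qquad
k\le x^{1/2},\ \ x^{1/2}<l\le x^{2/3}.$$
Both are covered by \eqref{typeII} once the condition $kl\le x$ is removed. For this we use
the standard integral
$\frac1{2\pi\ii}\int_{\Re s=1/2}\frac{z^{s+1}n^{-s}}{s(s+1)}\de s=\max(z-n,0)$,
valid for $z,n>0$. With $X:=\lfloor x\rfloor$, it gives
$$\Ind_{kl\le x}=\frac1{2\pi\ii}\int_{\Re s=1/2}\frac{\Phi(s)}{k^sl^s}\de s,\qquad
\Phi(s):=\frac{(X+1)^{s+1}-X^{s+1}}{s(s+1)}=\frac1s\int_X^{X+1}z^s\de z.$$
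The two expressions show that $\Phi(s)\ll x^{1/2}\min(x|s|^{-2},|s|^{-1})$ on this line, so
$\int|\Phi(s)|\,|\mathrm{d}s|\ll x^{1/2}\log x$. On either rectangle, the sequences
$u(k)k^{-s}$ and $v(l)l^{-s}$ have norm $O((\log x)^{3/2})$. By \eqref{typeII}, each
rectangle therefore contributes
$\ll x^{1/2}\log x\cdot x^{1/2}R^{-2}(\log x)^3$. This proves \eqref{goal}.
\end{proof}

\section{Proofs of the main results}

\subsection{The mean square}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r\le R$ be squarefree and $p\in\PP$, so that $q:=pr\le x^{1/3}$ is squarefree. The
Ramanujan sum $c_q(n):=\sum^*_{h\bmod q}\e(hn/q)$ equals $\mu(q)=\pm1$ when $(n,q)=1$, and
the $n\le x$ with $(n,q)>1$ have total $\Lambda$-weight $O((\log x)^2)$. By the Chinese
remainder theorem,
$$\starsum_{b\bmod r}\ \sum_{a=1}^{p-1}S\Big(\frac br+\frac ap\Big)
=\sum_{n\le x}\Lambda(n)c_q(n)
=\mu(q)\sum_{n\le x}\Lambda(n)+O\big(q(\log x)^2\big).$$
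By \eqref{cheb} this has modulus $\gg x$. Each term on the left has modulus at most
$M(p,b/r)+D(p,b/r)$, so
$$\frac xp\ll\starsum_{b\bmod r}\big(M(p,b/r)+D(p,b/r)\big).$$
Sum this over $p\in\PP$. The left-hand side becomes $\asymp x$ by \eqref{param}. There are
at most $R$ values of $b$, so by Proposition~\ref{flat} the terms $D$ contribute
$O(xR^{-1}(\log x)^4)=o(x)$. Using Cauchy--Schwarz and \eqref{param} again, we obtain
$$x^2\ll\bigg(\ \starsum_{b\bmod r}\ \sum_{p\in\PP}M(p,b/r)\bigg)^2
\ll r\starsum_{b\bmod r}\ \sum_{p\in\PP}p\,M(p,b/r)^2,$$
uniformly for squarefree $r\le R$. Lemma~\ref{window} now gives
\[
\|T\|^2\gg xy\sum_{r\le R}\frac{\mu^2(r)}r\gg xy\log R\gg xy\log x.\qedhere
\]
\end{proof}

\subsection{The partial sums}

\begin{proof}[Proof of Corollary \ref{cor}]
The choice $n=2$ deals with bounded $x$. Let $x$ be large, $\eps\le1/10$ and
$y:=\lfloor x^{1/3-\eps}\rfloor$. Each $T(n)$ is a difference of two values
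$\psi(t;\alpha)$ with $t\le x$, so Theorem~\ref{main} gives
$\sup_{n\le x}|\psi(n;\alpha)|\gg y^{1/2}$.

By the triangle inequality, deleting the proper prime powers from $\Lambda$ changes
$\|T\|$ by at most
$$y\bigg(\sum_{p^j\le x,\ j\ge2}(\log p)^2\bigg)^{1/2}\ll yx^{1/4}\log x
=o\big((xy)^{1/2}\big).$$
The same argument thus gives
$\sup_{n\le x}\big|\sum_{p\le n}(\log p)\e(\alpha p)\big|\gg y^{1/2}$. By partial
summation, this supremum is at most $2(\log x)\sup_{n\le x}|\pi(n;\alpha)|$. Since
$y^{1/2}/\log x\gg x^{1/6-\eps}$, both claims follow.
\end{proof}

\end{document}
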